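\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Beyond the shearing instability of a dilute granular mixture:\\ helical cooling without clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear regime of the shearing instability of a dilute binary mixture of inelastic hard spheres is studied with the Navier-Stokes equations, for flows with gradients in one direction. At every size above the critical one, these equations have an exact helical solution whose density, composition, and temperature are uniform. Near the threshold, one explicit coefficient decides whether the transition leads to this chiral state, leads to a planar flow with density bands, or is subcritical. All three cases occur for hard spheres. In a one-component gas the helix is unstable at every size. In contrast, there is an open set of weakly inelastic mixtures in which it is linearly stable at every size above the critical one. The shearing instability of a mixture therefore need not produce clustering or segregation.
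\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The homogeneous cooling state (HCS) of a granular gas is unstable when the size $L$ of the system exceeds a critical value $L_c$ \cite{GyZ93}. In a one-component gas, a shear wave first grows relative to the thermal velocity. It then heats the gas unevenly, and particles accumulate in the colder regions \cite{BRyC99}. Close to $L_c$, the result is a planar flow with a steady density modulation. This state was studied for disks by Soto, Mareschal, and Malek Mansour \cite{SMyM00} by means of amplitude equations, and also in Refs.\ \cite{WByE02,BRyD08}.

For mixtures, the theory I am aware of is linear. The stability of the dilute HCS was analyzed in Ref.\ \cite{GMyD06}. Brey and Ruiz-Montero \cite{ByR13} computed $L_c$ and confirmed it by Monte Carlo simulations of spheres with gradients in one direction. The threshold was later obtained at moderate densities \cite{MGyH14,Ga15}. The nonlinear regime was left open in Ref.\ \cite{ByR13}, with the expectation that it would be governed by the same mechanism as in a one-component gas.

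This paper determines the nonlinear outcome of the instability in the geometry of Ref.\ \cite{ByR13}, and shows that this expectation fails in general. There are two reasons. First, a shear wave in three dimensions can be circularly polarized, and it then heats the gas uniformly. Second, in a mixture thermal diffusion can reverse the feedback that otherwise favors linear polarization. The main result is that, for suitable mixtures, the circularly polarized flow is linearly stable for \emph{all} $L>L_c$.

Section \ref{s2} states the hydrodynamic equations. The helical solution is constructed in Sec.\ \ref{s3}, together with its counterpart for the Boltzmann equation. In Sec.\ \ref{s4} the bifurcation at $L_c$ is classified at arbitrary inelasticity. Stability at arbitrary size is the subject of Sec.\ \ref{s5}, and specific mixtures are discussed in Sec.\ \ref{s6}. Section \ref{s7} comments on the scope of the results. Two proofs and some transport coefficients are given in the appendices.

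\section{Hydrodynamic equations of the mixture}
\label{s2}

Consider smooth hard spheres of two species, with masses $m_i$, diameters $\sigma_i$, and coefficients of normal restitution $\alpha_{ij}$. Let $n_i$ be the number densities, $n=n_1+n_2$, $c=n_2/n$, $\rho=m_1n_1+m_2n_2$, $\phi_i=m_in_i/\rho$, $p=nT$, and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$. The fields depend on $x$ only and have period $L=2\pi/k$, and the total momentum vanishes. In terms of $w=u_y+iu_z$ and $d_t=\partial_t+u_x\partial_x$, the Navier-Stokes equations are \cite{GyD02,GyM07}
\begin{align}
&\partial_t n_i+\partial_x(n_iu_x+j_i)=0, \label{2.1}\\
&\rho\, d_tu_x=-\partial_xp+\tfrac43\partial_x(\eta\,\partial_xu_x), \label{2.2}\\
&\rho\, d_tw=\partial_x(\eta\,\partial_xw), \label{2.3}\\
&\tfrac32 d_tp+\tfrac52p\,\partial_xu_x+\partial_xq=H-\Gamma. \label{2.4}
\end{align}
Here $\eta$ is the shear viscosity, $H=\eta|\partial_xw|^2+\frac43\eta(\partial_xu_x)^2$ is the viscous heating, and $\Gamma=\frac32p\zeta$, with $\zeta$ the cooling rate. Second order gradient corrections to $\zeta$ are omitted, as usual.

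The particle fluxes satisfy $m_1j_1+m_2j_2=0$. The constitutive relations can be arranged as
\begin{align}
J\equiv(1-c)j_2-cj_1&=-nD\,(\partial_xc+k_T\partial_x\ln T+k_p\partial_x\ln p), \label{2.5}\\
q&=\tfrac52T(j_1+j_2)-\lambda\partial_xT-\lambda_p\partial_xp+\frac{k_qT}{c(1-c)}J. \label{2.6}
\end{align}
The coefficients $k_T$, $k_p$, and $k_q$ depend on the state only through $c$. Up to functions of $c$, dimensional analysis gives
\begin{equation}
\label{2.7}
\eta,\ \lambda,\ nD,\ n\lambda_p\propto T^{1/2},\qquad \Gamma\propto n^2T^{3/2}.
\end{equation}
It is assumed that $\eta$, $\lambda$, and $D$ are positive. It is also assumed that the coefficients are smooth in $c$ and $\alpha_{ij}$ up to the elastic limit, as they are in the Sonine approximations. In that limit $\lambda_p=0$, $k_q=k_T$, and $k_p=c-\phi_2$ \cite{CyC70}.

With $\nu=\eta/\rho$, define
\begin{equation}
\label{2.8}
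\chi=\frac{2\lambda}{5n\nu},\qquad D^*=\frac D\nu,\qquad K=\frac{2k_Tk_q}{5c(1-c)}.
\end{equation}
For a function of state $X(p,T,c)$, let
\begin{equation}
\label{2.9}
[X]\equiv\left(T\frac{\partial}{\partial T}-k_T\frac{\partial}{\partial c}\right)\ln X .
\end{equation}
This is the temperature exponent of $X$ at constant pressure, when the composition adjusts so that $J=0$. Three such exponents will be needed:
\begin{equation}
\label{2.10}
\Lambda=[\eta\rho],\qquad G=[\Gamma],\qquad W=[\eta\Gamma].
\end{equation}
In a one-component gas, $\Lambda=G=-1/2$ and $W=0$.

The critical size of Ref.\ \cite{ByR13} is $L_c=2\pi(2\nu/\zeta)^{1/2}$, evaluated in the homogeneous state. The distance to it will be measured by
\begin{equation}
\label{2.11}
r\equiv\frac{L^2}{L_c^2}-1=\frac{\zeta}{2\nu k^2}-1,
\end{equation}
which does not depend on the temperature.

\section{The helical cooling state}
\label{s3}

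Take $n_i$ constant, $T=T(t)$, $u_x=0$, and
\begin{equation}
\label{3.1}
w=U(t)\,e^{\pm ikx}.
\end{equation}
This is a Beltrami field, of the kind known from incompressible viscous flow \cite{Tr19}. Since $|\partial_xw|$ is uniform, so is $H$. Equations (\ref{2.1}) and (\ref{2.2}) hold identically, and the other two become
\begin{equation}
\label{3.2}
\dot U=-\nu k^2U,\qquad \tfrac32\dot p=\eta k^2|U|^2-\tfrac32p\zeta .
\end{equation}
Introduce the time scale $d\tau=\nu k^2dt$ and the ratio $R=\rho|U|^2/3p$ of flow energy to thermal energy. Then
\begin{equation}
\label{3.3}
\frac{dR}{d\tau}=2R\,(r-R).
\end{equation}
For every $L>L_c$ there is therefore an exact solution with
\begin{equation}
\label{3.4}
R=\frac{L^2}{L_c^2}-1,\qquad \dot T=-\frac{L_c^2}{L^2}\,\zeta T .
\end{equation}
It will be called the helical cooling state. The two signs in Eq.\ (\ref{3.1}) give mirror images of each other. Relations (\ref{3.4}) were obtained for one-component gases in Refs.\ \cite{WByE02,BRyD08}, as approximations for weak density modulation. For the helix they are exact at any amplitude.

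The reduced shear rate of this state satisfies
\begin{equation}
\label{3.5}
\left(\frac{\eta k|U|}{p}\right)^2=\frac{3\eta\zeta}{2p}\,\frac{r}{1+r}.
\end{equation}
At weak inelasticity it is small for all $L$, so the state remains in the Navier-Stokes regime.

The uniformity of the density does not depend on the hydrodynamic approximation. The Boltzmann equations are invariant under a translation by $x_0$ combined with a rotation of all velocities by $kx_0$ about the $x$ axis. In a solution with this screw symmetry, the densities and partial temperatures are uniform, and $w$ has the form (\ref{3.1}).

Such solutions need not return to the HCS. To see this, take all $\alpha_{ij}<1$ and distribution functions $f_i$ with finite third moments. The exact rate of energy loss obeys
\begin{equation}
\label{3.6}
\Gamma=\frac\pi8\sum_{i,j}(1-\alpha_{ij}^2)\frac{m_im_j\sigma_{ij}^2}{m_i+m_j}\int d\bm v\,d\bm v'\,|\bm v-\bm v'|^3f_i(\bm v)f_j(\bm v')\ \geq\ \gamma_0\rho^2\left(\frac{6p}{\rho}\right)^{3/2}
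\end{equation}
by Jensen's inequality, with $\gamma_0=\min_{ij}\pi(1-\alpha_{ij}^2)\sigma_{ij}^2/[8(m_i+m_j)]$. The shear stress obeys $|P_{xy}+iP_{xz}|\leq3p/2$, so $\rho|\dot U|\leq3kp/2$. The energy balance then gives
\begin{equation}
\label{3.7}
\dot R\geq(3pR/\rho)^{1/2}\left\{4\sqrt2\,\gamma_0\rho R^{1/2}-k(1+R)\right\}.
\end{equation}
If $k<2\sqrt2\gamma_0\rho$, the right hand side is positive at $R=1$. A screw symmetric solution starting with $R\geq1$ then keeps $R\geq1$ at all later times.

\section{Nonlinear analysis near the critical size}
\label{s4}

In this section the inelasticity is arbitrary. It is supposed that the shear mode is the first to become unstable, as was observed in Ref.\ \cite{ByR13}. Precisely, all longitudinal modes of the HCS with wavenumber at least $2\pi/L_c$ are taken to be damped. The damped modes can then be eliminated adiabatically, as in Ref.\ \cite{SMyM00}.

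A subscript $h$ denotes the uniform state with the average densities and the instantaneous average pressure $p_h(t)$. Set $d\tau=\nu_hk^2dt$. The equations for $n_i$, $p/p_h$, and $\bm u/p_h^{1/2}$ are autonomous in $\tau$. It is convenient to use the mass coordinate $\xi$, defined by $d\xi=k\rho\,(dx-u_xdt)/\rho_h$, which has been employed for longitudinal cooling flows \cite{MFyV08}. It has period $2\pi$, and Eq.\ (\ref{2.3}) becomes exactly
\begin{equation}
\label{4.1}
\partial_\tau w=\partial_\xi\left(\frac{\eta\rho}{\eta_h\rho_h}\,\partial_\xi w\right).
\end{equation}
The other fields thus act on the shear flow only through the product $\eta\rho$.

For small $r$, write
\begin{equation}
\label{4.2}
w=(3p_h/\rho_h)^{1/2}\left\{A_+e^{i\xi}+A_-e^{-i\xi}+O(A^3)\right\},
\end{equation}
with $|A_\pm|^2=O(r)$. To second order,
\begin{equation}
\label{4.3}
H=3p_h\nu_hk^2\left\{|A_+|^2+|A_-|^2-\left(A_+A_-^*e^{2i\xi}+{\rm c.c.}\right)\right\}.
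\end{equation}
The velocity $w$ enters the longitudinal equations only through $H$, so the longitudinal deviations are $O(A^2)$. Regard $\Gamma$ and $\eta\rho$ as functions of $n_1$, $n_2$, and $p$, whose deviations have zero mean. Their averages then differ from $\Gamma_h$ and $\eta_h\rho_h$ only by relative terms $O(A^4)$. The average of Eq.\ (\ref{2.4}) yields
\begin{equation}
\label{4.4}
\frac{d\ln p_h}{d\tau}=2\left(|A_+|^2+|A_-|^2-1-r\right)+O(A^4).
\end{equation}

The second harmonic of the scaled fields is stationary to leading order. Equation (\ref{2.1}) then gives $n_iu_x+j_i=0$ for this harmonic. Summing with weights $m_i$ shows that $u_x=0$, and hence $j_i=0$. By Eq.\ (\ref{2.2}) the pressure is uniform. With $\theta=\delta T/T$, it follows that
\[
\delta c=-k_T\theta,\qquad \delta\ln\Gamma=G\theta,\qquad \delta\ln(\eta\rho)=\Lambda\theta .
\]
Equation (\ref{2.4}) reduces to $(4k^2\lambda T+G\Gamma)\theta=\delta H$. Since $\Gamma=3p\nu k^2$ at the threshold,
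\begin{equation}
\label{4.5}
\theta=-\frac{3A_+A_-^*}{10\chi+3G}\,e^{2i\xi}+{\rm c.c.}
\end{equation}
The denominator is positive. Otherwise $k'^2\lambda T+G\Gamma$ would vanish for some $k'\geq2k$, giving an undamped longitudinal mode.

Substituting Eq.\ (\ref{4.5}) into Eq.\ (\ref{4.1}), projecting on $e^{\pm i\xi}$, and using Eq.\ (\ref{4.4}) leads to
\begin{equation}
\label{4.6}
\frac{dA_\pm}{d\tau}=\left\{r-|A_\pm|^2-(1+\kappa)|A_\mp|^2\right\}A_\pm,
\qquad \kappa=\frac{3\Lambda}{10\chi+3G},
\end{equation}
up to terms of order $|r|^{5/2}$.

For $\kappa\neq0,-2$ there are two kinds of nontrivial steady solution. The helical one has $|A_+|^2=r$ and $A_-=0$, or the reverse. Its nonzero eigenvalues are $-2r$ and $-\kappa r$. The planar one has $|A_\pm|^2=r/(2+\kappa)$, and its nonzero eigenvalues are $-2r$ and $2\kappa r/(2+\kappa)$. The zero eigenvalues correspond to translations and rotations. There are therefore three cases.

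\begin{itemize}
\item If $\kappa>0$, that is $\Lambda>0$, the helix is stable just above $L_c$ and the planar flow is unstable. Mirror symmetry is broken, while density and composition stay uniform.
\item If $-2<\kappa<0$, the planar flow is stable and the helix is unstable. Equation (\ref{4.5}) gives the density bands $\delta\rho/\rho=[\rho]\theta$ and the segregation profile $\delta c=-k_T\theta$.
\item If $\kappa<-2$, the planar branch exists below $L_c$ and is unstable. The transition is subcritical, and there is no stable steady state of small amplitude above $L_c$.
\end{itemize}

A nearly elastic one-component gas has $\chi\simeq3/2$ and $\kappa\simeq-1/9$, so it belongs to the second case. As a check, the same calculation for disks gives $\kappa=\Lambda/(4\chi+G)$ with $\chi=\lambda/2n\nu$. For $\Lambda=G=-1/2$, the resulting $1+\kappa/2$ equals the planar coefficient in Eq.\ (30) of Ref.\ \cite{SMyM00}.

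\section{Linear stability of the helical state at arbitrary size}
\label{s5}

Now let $r>0$ be arbitrary, and linearize Eqs.\ (\ref{2.1})--(\ref{2.4}) about the state (\ref{3.4}). Perturbations that preserve the screw symmetry are governed by Eq.\ (\ref{3.3}). They decay, apart from shifts of the origins of $x$ and $t$.

The remaining perturbations separate into harmonics $l=1,2,\ldots$ Take
\begin{equation}
\label{5.1}
w=Ue^{i\xi}\left(1+f_+e^{il\xi}+f_-e^{-il\xi}\right),
\end{equation}
with $f_\pm$ real, and let $\delta c$, $\theta$, $\Pi=\delta p/p$, and $\varrho=\delta\rho/\rho$ be proportional to $\cos l\xi$. Together with their images under the screw symmetry, these span all the remaining perturbations. The equations have constant coefficients in $\tau$, so normal modes proportional to $e^{l^2z\tau}$ can be sought. Define
\begin{equation}
\label{5.2}
h=\frac1{l^2},\qquad Y=\frac{6rh}{5},\qquad M=\frac{l^2k^2\nu^2\rho}{p},
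\end{equation}
and $g_\pm=(1\pm l)f_\pm$, $S=\frac35\Pi-\varrho$, $\omega=(m_2-m_1)n/\rho$. The equation of state reads $\Pi=\varrho+\theta-\omega\,\delta c$.

Equation (\ref{4.1}), the concentration balance, and Eq.\ (\ref{2.4}) give
\begin{align}
zg_\pm&=-\left(1\pm\frac2l\right)g_\pm-\frac12\left(1\pm\frac1l\right)^2\delta\ln(\eta\rho), \label{5.3}\\
z\,\delta c&=-D^*(\delta c+k_T\theta+k_p\Pi), \label{5.4}\\
zS&=-\chi\theta-\frac{2\lambda_p}{5\nu}\Pi+\left(\frac{2k_q}{5c(1-c)}-\omega\right)z\,\delta c
+Y\,\delta\ln\frac H\Gamma-\frac{6h}5\,\delta\ln\frac\Gamma p . \label{5.5}
\end{align}
Since $H\propto\eta\rho^2|\partial_\xi w|^2$ to this order,
\begin{equation}
\label{5.6}
\delta\ln(H/\Gamma)=2(g_++g_-)+2\,\delta\ln(\eta\rho)-\delta\ln(\eta\Gamma).
\end{equation}
For $l=1$, $f_-$ is the total transversal momentum, which vanishes, and $g_-$ is dropped.

Mass conservation and Eq.\ (\ref{2.2}) imply $\partial_t^2\varrho=(p/\rho)\partial_x^2\Pi+\frac43\nu\partial_x^2\partial_t\varrho$. In the helical state $\nu\propto e^{-\tau}$, so this becomes
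\begin{equation}
\label{5.7}
\Pi=-Mz\left(z+\tfrac43-h\right)\varrho .
\end{equation}

Let $\bm X=(S,\delta c,g_+,g_-)$. Equations (\ref{5.3})--(\ref{5.5}) can be written in either of the forms
\[
z\bm X={\sf A}_\rho\bm X+\bm b\,\varrho={\sf A}_p\bm X+\tfrac35\bm b\,\Pi,\qquad {\sf A}_p={\sf A}_\rho-\bm b\,\bm e_1^{T},
\]
where $\bm e_1^T\bm X=S$. Let $F_\rho(z)$ and $F_p(z)$ be the characteristic polynomials of the two matrices. They are related by $F_p/F_\rho=1+\bm e_1^T(z-{\sf A}_\rho)^{-1}\bm b=3\Pi/5\varrho$. With Eq.\ (\ref{5.7}), the complete dispersion relation is
\begin{equation}
\label{5.8}
F(z)\equiv F_p(z)+\tfrac35Mz\left(z+\tfrac43-h\right)F_\rho(z)=0 .
\end{equation}

To compute $F_p$, set $\Pi=0$, so that $S=\theta-\omega\,\delta c$, and introduce the numbers
\begin{equation}
\label{5.9}
a=D^*W,\qquad \beta=2D^*\Lambda .
\end{equation}
Equation (\ref{5.4}) is solved by $\theta=z+D^*$, $\delta c=-k_TD^*$. By Eqs.\ (\ref{2.7}) and (\ref{2.10}),
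\[
\delta\ln(\eta\rho)=\frac{\beta-z}{2},\qquad \delta\ln\Gamma=D^*G-\frac z2,\qquad \delta\ln(\eta\Gamma)=a .
\]
Equations (\ref{5.3}) and (\ref{5.6}) then give $\delta\ln(H/\Gamma)=-C/Q$, and Eq.\ (\ref{5.5}) becomes $P+YC/Q=0$, where
\begin{align}
Q&=(z+1)^2-4h, \label{5.10}\\
C&=aQ+(z-\beta)(z-h)(z+1), \label{5.11}\\
P&=z^2+\left\{\chi+D^*(1+K)-\tfrac35h\right\}z+D^*\left(\chi+\tfrac65hG\right). \label{5.12}
\end{align}
Hence
\begin{equation}
\label{5.13}
F_p=PQ+YC .
\end{equation}
For $l=1$, the common factor $z-1$ of $Q$ and $C$ belongs to $g_-$ and is removed.

For $l=2$ one has $Q(0)=0$, so $F(0)=Y\beta/4$. Since $F\to+\infty$ as $z\to+\infty$, there is a positive root whenever $\beta<0$. This gives a first conclusion, valid at any inelasticity: \emph{if $\Lambda<0$, and in particular in a one-component gas, the helical state is unstable for every $L>L_c$.}

Stability requires control of all roots, for all $l$ and $r$. Write $1-\alpha_{ij}^2=\varepsilon e_{ij}$, with fixed $e_{ij}\geq0$ not all zero. As $\varepsilon\to0$, the transport coefficients take their elastic values, and $G$ and $W$ are determined by
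\begin{equation}
\label{5.14}
\Gamma\propto T^{3/2}\sum_{i,j}e_{ij}n_in_j\sigma_{ij}^2\left(\frac1{m_i}+\frac1{m_j}\right)^{1/2}.
\end{equation}
The main result is the following.

\emph{Suppose that the limiting values as $\varepsilon\to0$ satisfy}
\begin{equation}
\label{5.15}
0<\beta\leq\tfrac32,\qquad a\geq2\beta,\qquad 16a\geq2+9\beta,\qquad \chi\geq\tfrac{23}{20},\qquad 5\chi+6G>0 .
\end{equation}
\emph{Then there is $\varepsilon_0>0$, independent of $L$, such that for $0<\varepsilon<\varepsilon_0$, every $L>L_c$, and every $l\geq1$, all roots of Eq.\ (\ref{5.8}) have negative real part. The helical cooling state of such a mixture is linearly stable at every size above the critical one.}

The proof has two steps. Appendix \ref{apA} locates the roots of $F_p$ for all $Y$ and $l$. Appendix \ref{apB} shows that the second term of Eq.\ (\ref{5.8}), which contains the sound modes, produces no unstable root, uniformly in $L$ and $l$.

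\section{Results for specific mixtures}
\label{s6}

It remains to show that the above conditions can be met by hard spheres. In this section the limit $\varepsilon\to0$ is taken first, so only the classical elastic transport coefficients are needed.

\subsection{Equal masses}

Take $m_1=m_2$ and $\sigma_2=9\sigma_1$, with dissipation in collisions between small particles only, $e_{12}=e_{22}=0$. Then $[\rho]=-1$ and $G=-\frac12+2k_T/(1-c)$. The first Sonine expressions of Appendix \ref{apC} give
\begin{center}
\begin{tabular}{c|cccccccc}
$c$ & $k_T$ & $\chi$ & $D^*$ & $\Lambda$ & $G$ & $W$ & $a$ & $\beta$\\ \hline
$1/10$ & 0.0820 & 1.349 & 0.2055 & 0.171 & $-0.318$ & 0.854 & 0.175 & 0.070\\
$1/7$ & 0.0839 & 1.342 & 0.2797 & 0.035 & $-0.304$ & 0.731 & 0.204 & 0.019
\end{tabular}
\end{center}
Both rows satisfy (\ref{5.15}) strictly. The result therefore extends to an open set of masses, sizes, compositions, and positive ratios $e_{12}/e_{11}$ and $e_{22}/e_{11}$.

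The mechanism is as follows. The large spheres migrate to colder regions. There they shorten the free path of the small ones, which carry most of the momentum flux. This lowers the viscosity of the cold regions enough to make $\eta\rho$ increase with temperature.

Selection of the helix at the threshold does not require different coefficients of restitution. With all $e_{ij}$ equal and $c=1/7$, $\Lambda$ and $\chi$ are unchanged, while $G=-1.064$. Then $5\chi+6G=0.33>0$, so the shear mode is the first to become unstable (see the end of Appendix \ref{apB}), and $\kappa=0.010>0$.

\subsection{The Lorentz limit}

The next example involves no Sonine truncation. Let $m_1/m_2\to0$ and $c\to0$ at fixed mass fractions, with $\sigma_1^2/(c\sigma_2^2)\to0$. Take again $e_{12}=e_{22}=0$. To leading order, transport is due to the light particles, which are scattered isotropically by the heavy ones with mean free path $\ell=(\pi n_2\sigma_{12}^2)^{-1}$.

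This is the Lorentz gas, whose Chapman-Enskog equation is solved exactly \cite{CyC70,LyP81}. With $\bar v=(8T/\pi m_1)^{1/2}$, the flux of light particles relative to the heavy ones is $-\frac13\ell\,\partial_x(n_1\bar v)$, and the corresponding energy flux is $-\frac23\ell\,\partial_x(n_1\bar vT)$. The coefficients are
\begin{equation}
\label{6.1}
D=\frac{c\ell\bar v}3,\qquad k_T=\frac{1-c}2,\qquad \lambda=\frac{2n_1\ell\bar v}3,\qquad \eta=\frac{4m_1n_1\ell\bar v}{15}.
\end{equation}
To leading order in $c$, these give $D^*=5c/4\phi_1$, $[\eta]=1/2c$, and $[\rho]=-\phi_2/2c$. Thus $\Lambda=\phi_1/2c$, $W=1/2c$, and
\begin{equation}
\label{6.2}
a=\frac5{8\phi_1},\qquad \beta=\frac54,\qquad \chi=\frac1{\phi_1},\qquad G=\frac12 .
\end{equation}
All of (\ref{5.15}) hold strictly when $0<\phi_1<1/4$. They therefore hold for mixtures sufficiently close to this limit.

\subsection{Heavy intruders}

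Finally, let $m_1/m_2\to0$ and $c\to0$ at fixed mass fractions and fixed size ratio, with all $e_{ij}$ equal. In the first Sonine approximation \cite{HCyB54}, $\lambda$ tends to the value for pure species 1, while
\begin{equation}
\label{6.3}
\frac{k_T}c\to\alpha_T=\frac{5\sqrt2}8\left(\frac{\sigma_{12}}{\sigma_1}\right)^2,\qquad
\eta\to\eta_1(1+\mu),\qquad \mu=\frac{3\phi_2}{8\alpha_T\phi_1},
\end{equation}
with $\eta_1$ the viscosity of pure species 1. It follows that
\begin{equation}
\label{6.4}
\Lambda=-\frac12-\alpha_T\left(\phi_2+\frac\mu{1+\mu}\right),\qquad
\chi=\frac3{2\phi_1(1+\mu)},\qquad G=-\frac12 .
\end{equation}
For $\phi_2=1/2$ and $\sigma_2=13\sigma_1$, one finds $\Lambda=-22.5$, $\chi=2.97$, and $\kappa=-2.4$. The shear mode is again the first to become unstable, but now the transition is subcritical, however weak the inelasticity.

\section{Final comments}
\label{s7}

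The linear threshold of the shearing instability has the same form in a mixture as in a one-component gas \cite{ByR13}, but the nonlinear behavior can differ qualitatively. Depending on $\kappa$, the transition leads to a helix, leads to a banded planar flow, or is subcritical. Under conditions (\ref{5.15}), a freely cooling mixture of any length above $L_c$ has a linearly stable state with exactly uniform density and composition.

These results have the following limits. Stability at arbitrary $L$ refers to the Navier-Stokes equations and to perturbations depending on $x$ only. Near $L_c$, the classification also applies to three-dimensional boxes whose other two sides are fixed below $L_c$, since these have no additional critical modes. Cubic boxes are not covered. Conditions (\ref{5.15}) are sufficient conditions, no value of $\varepsilon_0$ has been obtained, and other attractors may coexist with the helix. The critical energy fluctuations reported in Ref.\ \cite{ByR13} have not been addressed.

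No simulations have been performed for this work. The method of Ref.\ \cite{ByR13}, applied there to particles of equal diameter, could test the predictions directly. The signature of the helix is a phase difference of $\pm\pi/2$ between $u_y$ and $u_z$, with equal amplitudes and no second harmonic in the density.

\appendix

\section{Roots of the polynomial $F_p$}
\label{apA}

A polynomial will be called stable if all its roots have negative real part. Assume (\ref{5.15}) and $K\geq0$, which holds in the elastic limit. It will be shown that $C$ and $F_p$ are stable for all $Y\geq0$, both for $0\leq h\leq1/4$ and for $l=1$. The only exception is $(Y,h)=(0,1/4)$, where $F_p=z(z+2)P$.

Write $P=z^2+P_1z+P_0$. For $0\leq h\leq1$ both coefficients are positive, and $P_1\geq1$ for $h\leq1/4$.

Consider first $0\leq h\leq1/4$, and put $Q_0=1-4h$. Then $C=z^3+C_2z^2+C_1z+C_0$, with
\begin{equation}
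C_2=1+a-\beta-h,\qquad C_1=2a-\beta-h+\beta h,\qquad C_0=aQ_0+\beta h>0 .
\end{equation}
Clearly $C_2>2/3$. Moreover,
\begin{align}
2C_1-3C_0&=Q_0(a-2\beta)+h(16a-9\beta-2)\geq0, \label{A2}\\
3C_2-2-C_1&=1+(a-2\beta)-h(2+\beta)>0 . \label{A3}
\end{align}
Hence $C_1C_2>C_0>0$, and $C$ is stable by the Routh-Hurwitz criterion.

Next, $F_p=z^4+B_3z^3+B_2z^2+B_1z+B_0$, with
\begin{align*}
B_3&=2+P_1+Y, & B_2&=Q_0+2P_1+P_0+YC_2,\\
B_1&=Q_0P_1+2P_0+YC_1, & B_0&=Q_0P_0+YC_0 .
\end{align*}
Outside the exceptional point all these are positive, so the criterion reduces to $B_3(B_2-B_3B_0/B_1)>B_1$. Equation (\ref{A2}) gives $B_0\leq2B_1/3$. Using $B_3\geq2+P_1\geq3$ and Eq.\ (\ref{A3}),
\begin{align*}
B_3\left(B_2-\tfrac23B_3\right)&=B_3\left\{Q_0+P_0+\tfrac43(P_1-1)+Y\left(C_2-\tfrac23\right)\right\}\\
&\geq(2+P_1)(Q_0+P_0)+Y(3C_2-2)>B_1 .
\end{align*}
Thus $F_p$ is stable.

For $l=1$, after removal of the factor $z-1$,
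\begin{equation}
C=z^2+(1+a-\beta)z+3a-\beta,\qquad F_p=(z+3)P+YC .
\end{equation}
The quadratic $C$ has positive coefficients and is stable. The cubic $F_p$ has the positive coefficients
\[
B_2=3+P_1+Y,\qquad B_1=P_0+3P_1+Y(1+a-\beta),\qquad B_0=3P_0+Y(3a-\beta).
\]
Since $\beta\leq3/2$, one has $B_2B_1>3B_1>B_0$, so it is stable as well.

\section{Roots of the complete dispersion relation}
\label{apB}

From Eqs.\ (\ref{2.11}) and (\ref{5.2}),
\begin{equation}
\label{B1}
M\left(h+\tfrac56Y\right)=\frac{\eta\zeta}{2p}=O(\varepsilon),
\end{equation}
independently of $L$ and $l$.

The parameter $Y$ appears only in the first row of ${\sf A}_p$ and ${\sf A}_\rho$, and it does so linearly. Each of $F_p$ and $F_\rho$ is therefore a monic quartic plus $Y$ times a cubic. The coefficients of these are bounded and continuous in $\varepsilon$ and $1/l$. When $\delta c=g_\pm=0$, Eq.\ (\ref{5.6}) gives $\delta\ln(H/\Gamma)=-\theta$. In that case $\theta=S$ if $\Pi=0$, and $\theta=5S/3$ if $\varrho=0$. The leading coefficients of the two cubics are thus $1$ and $5/3$, respectively. For $l=1$ all degrees are lower by one, which does not affect the argument.

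Suppose the main result is false. Then there is a sequence with $\varepsilon\to0$, and with values of $L>L_c$ and $l$, along which $F$ has a root $z$ with ${\rm Re}\,z\geq0$. Take ${\rm Im}\,z\geq0$. After passing to a subsequence, $h$, $Y$, $M$, and $z$ all have limits, possibly infinite. There are three cases.

\emph{(i) $M$ does not tend to zero.} By Eq.\ (\ref{B1}), $h\to0$ and $Y\to0$. The limiting equations are those of an elastic mixture linearized about equilibrium, together with two shear modes at $z=-1$. Since $\eta$, $\lambda$, and $D$ are positive, all equilibrium modes are damped. If $M$ has a finite limit, this contradicts ${\rm Re}\,z\geq0$.

If $M\to\infty$, then $F/M\to\frac35z(z+\frac43)F_\rho$. Equations (\ref{5.3})--(\ref{5.5}) with $\varrho=0$ give the limit
\[
F_\rho=(z+1)^2\left\{\left(z+\frac{5\chi}3\right)\left(z+D^*+\frac{D^*k_p^2}{c(1-c)}\right)+\frac{2D^*(k_T+k_p)^2}{3c(1-c)}\,z\right\},
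\]
which is stable. So five roots of $F$ eventually lie in the open left half plane and have negative product, while the sixth is real and tends to zero. The product of all six has the sign of $F(0)=F_p(0)\to D^*\chi>0$. The sixth root is therefore negative, a contradiction.

\emph{(ii) $M\to0$ and $z$ stays bounded.} If $Y\to\infty$, then $F/Y\to C$ on bounded sets. If $Y$ stays bounded, then $F\to F_p$. Appendix \ref{apA} excludes both possibilities, unless $l=2$, $Y\to0$, and $z\to0$. In that case the root near zero is simple and real. It is negative, because $F(0)=Y\beta/4>0$ and $F'(0)\to2P_0>0$. This is again a contradiction.

\emph{(iii) $M\to0$ and $|z|\to\infty$.} In the right half plane $|z+Y|\geq\max(|z|,Y)$. Hence, uniformly in $Y$, Eq.\ (\ref{5.8}) takes the form
\begin{equation}
\label{B2}
\frac35Mz^2\,\frac{z+5Y/3}{z+Y}=-1+O(|z|^{-1}).
\end{equation}
Taking moduli shows that $M|z|^2$ is bounded away from zero. By Eq.\ (\ref{B1}), $Y/|z|^2=O(MY)\to0$.

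Now put $\arg z=\pi/2-\psi$ and $\vartheta=\arg(z+Y)-\arg(z+5Y/3)$. Both $\psi$ and $\vartheta$ lie between $0$ and $\pi/2$. The phase of Eq.\ (\ref{B2}) gives $2\psi+\vartheta=O(|z|^{-1})$. So $\psi\to0$, and
\[
|z|\sin\vartheta=\frac{2Y|z|^2\cos\psi}{3|z+Y|\,|z+5Y/3|}
\]
stays bounded. This requires $1/Y+Y/|z|^2$ to stay away from zero, and hence $Y$ is bounded.

For bounded $Y$, $F_\rho/F_p=1-b_1/z+O(z^{-2})$, where $b_1=\bm e_1^T\bm b$. Equation (\ref{5.8}) becomes
\begin{equation}
\label{B3}
(z+\gamma)^2=-\frac5{3M}+O(1),\qquad 2\gamma=\tfrac43-h-b_1 .
\end{equation}
The number $b_1$ is the right hand side of Eq.\ (\ref{5.5}), with $z\,\delta c$ taken from Eq.\ (\ref{5.4}), at $\bm X=0$ and $\varrho=1$. There $\theta=2/3$, $\Pi=5/3$, $\delta\ln(H/\Gamma)=-2/3$, and $\delta\ln(\Gamma/p)=4/3$. In the limit,
\begin{equation}
2\gamma=\frac43+\frac{2\chi}3+\frac{4D^*(k_T+5k_p/2)^2}{15c(1-c)}+\frac{2Y}3+\frac{3h}5>0 .
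\end{equation}
Equation (\ref{B3}) gives ${\rm Re}\,z\to-\gamma<0$. This contradiction completes the proof.

The longitudinal modes of the HCS at $L=L_c$ obey Eq.\ (\ref{5.8}) with $Y=0$ and the factor $Q$ removed, for any real $l\geq1$. The same argument applies, with $P$ in place of $F_p$. For small $\varepsilon$ these modes are therefore all damped if $\chi>3/5$ and $5\chi+6G>0$. This verifies the hypothesis of Sec.\ \ref{s4} for the mixtures of Sec.\ \ref{s6}.

\section{Transport coefficients for equal masses}
\label{apC}

Let $m_1=m_2=m$, $x_1=1-c$, $x_2=c$, $s_i=(\sigma_i/\sigma_{12})^2$, and $\eta_0=5(mT/\pi)^{1/2}/(16\sigma_{12}^2)$. The standard first approximations for elastic hard spheres \cite{CyC70,HCyB54} reduce to
\begin{align}
\frac\eta{\eta_0}&=\frac{4(x_1^2+x_2^2)+(2+3s_1+3s_2)x_1x_2}{4(s_1x_1^2+s_2x_2^2)+(5+3s_1s_2)x_1x_2},\\
\frac{4m\lambda}{15\eta_0}&=\frac{59(x_1^2+x_2^2)+(54+32s_1+32s_2)x_1x_2}{\Delta},\\
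k_T&=\frac{10x_1x_2\{(1-s_1)x_1+(s_2-1)x_2\}}{\Delta},\qquad \rho D=\frac65\eta_0,
\end{align}
where
\begin{equation}
\Delta=59(s_1x_1^2+s_2x_2^2)+(86+32s_1s_2)x_1x_2 .
\end{equation}
For $\sigma_2=9\sigma_1$, $s_1=1/25$ and $s_2=81/25$. At $c=1/10$ these formulas give $\eta/\eta_0=5.839$, $k_T/x_1x_2=0.9115$, and $x_1x_2\,\partial_c\ln\eta=-0.7364$. At $c=1/7$ the values are $4.290$, $0.6854$, and $-0.7802$. The exponents in Sec.\ \ref{s6} follow from $\Lambda=-\frac12-k_T\partial_c\ln\eta$ and $W=\Lambda+1+G$.

\end{document}
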